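\documentclass[aps,prl,reprint]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newcommand{\Ot}{\widetilde O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\stmt}[1]{\par\smallskip\textit{#1.}\ }
\newcommand{\done}{\hfill$\square$\par\smallskip}

\begin{document}

\title{Provably Accurate Estimate of the Joint Density of States via Contour Scan Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Monte Carlo method with a proven error bound is given for the Joint Density of States \(g(E,M)\) of the Ising model on an \(L\times L\) periodic lattice. In time \(\exp(L^{2/3}\,\mathrm{polylog}\,L)\) it returns, with relative error \(\exp(-L^{2/3})\), every entry outside an arbitrarily thin rim of the \((E,M)\) phase space. This includes the critical, two-phase and antiferromagnetic regions. The transfer matrix takes time exponential in \(L\), and Flat Scan Sampling is shown to need at least \(\exp(cL/\ln L)\) steps. All samples are independent, so the method is embarrassingly parallel.
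\end{abstract}

\maketitle

Much of what is known about lattice models of magnetism comes from Monte Carlo simulation. A Metropolis run \cite{Metropolis} describes one temperature and one applied field. The \textit{Joint Density of States} (JDoS) \(g(E,M)\), which counts the configurations with energy \(E\) and magnetization \(M\), describes all of them at once. It also gives the free energy \(F(T,M)\) at magnetizations that a canonical run almost never visits. The standard test case is the Ising model on an \(L\times L\) periodic lattice, with \(L\) even, \(N=L^2\) spins \(\sigma_v=\pm1\), and
\begin{equation*}
E=-\sum_{\langle u,v\rangle}\sigma_u\sigma_v,\qquad M=\sum_v\sigma_v .
\end{equation*}
The pair \(X=(E,M)\) lies in \(4\mathbb Z\times2\mathbb Z\), inside the triangle \(E\ge-2N\), \(E+4|M|\le2N\).

The JDoS is usually estimated by a random walk with a flat histogram. Examples are the \textit{Wang-Landau method} \cite{WL}, its \(1/t\) and replica-exchange refinements \cite{BP,REWL}, and transition matrix sampling \cite{TMMC}. In \textit{Flat Scan Sampling} (FSS), due to In\'acio, Ferreira and Amaral \cite{FSS}, the walk stays at one magnetization, and trial spin flips give the density of states at the next. The accuracy of FSS was tested numerically at \(L=4\). Such tests leave open how the cost grows with \(L\). Neuhaus and Hager \cite{NH} found that the change from a droplet to a strip slows multicanonical sampling by a factor \(e^{cL}\), and argued that other flat histogram methods share this barrier.

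Rigorous methods have not removed it. The transfer matrix gives the exact JDoS in time exponential in \(L\) \cite{Creswick}. Polynomial time suffices for \(g(E)\) alone \cite{Beale} and for the canonical ferromagnet \cite{JS93,RW}. Liu and Yin \cite{LY} recently treated canonical ferromagnets with arbitrary fields in time \(\exp[O(N^{1/3}\ln^{4/3}N)]\). Fixing \(E\) or \(M\), however, destroys the lattice condition on which their method rests. At fixed \(M\), efficient algorithms are known for high temperature or large \(|M|\), and otherwise the problem is NP-hard on general graphs of bounded degree \cite{CDKP}.

In this work we introduce \textit{Contour Scan Sampling} (CSS). It scans the coarse shapes of the domain walls and samples each shape directly, so no walk has to pass from one shape to another. For fixed \(\eta>0\), let \(\Delta_\eta\) be the set of points of \(4\mathbb Z\times2\mathbb Z\) with
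\begin{equation*}
E\ge-(2-\eta)N,\qquad E+4|M|\le(2-\eta)N .
\end{equation*}
It omits a fraction \(O(\eta)\) of the phase space. We write \(\Ot(x)\) for a quantity bounded by \(x\) times a fixed power of \(\ln L\), and put \(\varepsilon=\exp(-L^{2/3})\).

\stmt{Theorem 1} Fix \(\eta>0\) and let \(L\) be even and large. CSS runs in time \(\exp[\Ot(L^{2/3})]\). With probability at least \(1-\varepsilon\), its output satisfies
\begin{equation*}
\left|\frac{\hat g(E,M)}{g(E,M)}-1\right|\le\varepsilon\quad\text{for all }(E,M)\in\Delta_\eta .
\end{equation*}

To our knowledge, this is the first bound of the form \(\exp(L^{a})\) with \(a<1\) for this problem. Several ingredients are borrowed. Skeletons of contours come from the theory of the Wulff droplet \cite{DKS,IS}, and the way we bound their weight is that of Pfister and Velenik \cite{PV}. Lemma 2 uses the symmetry exploited by Georgii and Higuchi \cite{GH}. Lemma 3 combines the two-replica clusters of Chayes, Machta and Redner \cite{CMR} with the encoding argument of Jerrum and Sinclair \cite{JS89}; see Ref.~\cite{GS} for a recent related use. The estimator is the usual multiple-sampler one \cite{FS,VG}. The new parts are the contour sampler and the proof that every macrostate in \(\Delta_\eta\) is covered, uniformly through the phase transitions.

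CSS uses two kinds of samplers. The first is the canonical distribution \(\mu_{\beta,h}\propto e^{-\beta E+hM}\), where \(\beta\) may have either sign. We write \(\mu_\beta=\mu_{\beta,0}\). Define the \textit{color} of the site \(v=(v_1,v_2)\) as \(\sigma_v\) if \(\beta\ge0\), and as \((-1)^{v_1+v_2}\sigma_v\) if \(\beta<0\). In terms of colors \(\mu_{\beta,h}\) is a ferromagnet, so it satisfies the FKG lattice condition \cite{FV}. Theorem 1.2 of Ref.~\cite{LY} applies to any positive rational weight on \(N\) binary variables that satisfies this condition and is computable in polynomial time. It gives a sample within total variation distance \(\zeta'\), and the partition function with relative error \(\zeta\) and failure probability \(\zeta'\), in time
\begin{equation}\label{eq:LY}
\exp[O(N^{1/3}\ln^{4/3}N)]\ \mathrm{poly}\big(1/\zeta,\ln(1/\zeta')\big).
\end{equation}
Boltzmann factors are rounded to \(N^2\) bits, which has no effect at our accuracy.

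The second sampler draws domain walls at \(\beta>0\), \(h=0\). Give each edge of the dual lattice the weight \(e^{-2\beta}\). Split each dual vertex in two, one half keeping the north and east edges, and join the halves by an edge of weight 1. In the resulting trivalent graph \(G\), the broken bonds of \(\sigma\) form disjoint cycles, the \textit{contours}. For \(H\subseteq G\), let
\begin{equation*}
\Xi(H)=\sum_{\Phi}\omega(\Phi),\qquad P_H(\Phi)=\frac{\omega(\Phi)}{\Xi(H)},
\end{equation*}
where \(\Phi\) runs over families of disjoint cycles in \(H\) and \(\omega\) is the product of the edge weights. The four homology classes in \(\Xi(G)\) correspond to periodic and antiperiodic boundary conditions. The periodic class is the heaviest, by the high temperature expansion. Hence a configuration with contours \(\Phi\) has
\begin{equation}\label{eq:dual}
\mu_\beta(\sigma)\le2P_G(\Phi).
\end{equation}
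The sum \(\Xi(H)\) is also the high temperature expansion of a ferromagnet on \(H\) with \(\tanh J_e=\omega(e)\). We denote its pair correlation by \(\langle uv\rangle_H\). Distances are taken in the maximum norm, and \(H-\gamma\) is \(H\) with the vertices of \(\gamma\) deleted.

Fix an order on the vertices of \(G\). It gives each contour a first vertex and a direction, and it orders the contours. A contour is \textit{\(s\)-large} if it reaches distance \(s\) from its first vertex. We cut it into \textit{pieces}: a piece starts at \(u_i\) and ends at the first vertex \(v_i\) at distance \(s\), or at the last vertex of the contour, and the next piece starts at the following vertex. The \textit{skeleton} \(S\) of a family of large contours lists the pairs \((u_i,v_i)\), contour by contour. There are at most \((8N^2)^n\) skeletons with \(n\) pieces. With \(\Lambda_i\) the box of radius \(s\) around \(u_i\), put
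\begin{equation*}
Y_S=\prod_i\langle u_iv_i\rangle_{\Lambda_i}.
\end{equation*}

Given \(S\) and \(H\), we draw the pieces in turn. Let \(H_i\) be \(H\) minus the earlier pieces, and \(H_i'=H_i\cap\Lambda_i\). We choose a path \(\gamma_i\subseteq H_i'\) from \(u_i\) to \(v_i\) with probability proportional to \(\omega(\gamma_i)\Xi(H_i'-\gamma_i)\), and fail if there is none. Let \(q_S(\Gamma)\) be the probability of drawing the pieces of a given family \(\Gamma\) with skeleton \(S\). Then
\begin{equation}\label{eq:pieces}
P_H(\Gamma\subseteq\Phi)=\frac{\omega(\Gamma)\,\Xi(H-\Gamma)}{\Xi(H)}\le Y_S\,q_S(\Gamma).
\end{equation}
Indeed, the normalization at step \(i\) is a sum over distinct subgraphs whose odd vertices are \(u_i,v_i\). By Griffiths' inequalities \cite{FV} it is at most \(\Xi(H_i')\langle u_iv_i\rangle_{\Lambda_i}\). Next, expanding the edges that meet \(\gamma\) writes \(\Xi(H)/\Xi(H-\gamma)\) as a positive combination of correlations on \(H-\gamma\), so this ratio increases with \(H\). Step \(i\) thus has probability at least
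\(\omega(\gamma_i)\Xi(H_{i+1})/[\Xi(H_i)\langle u_iv_i\rangle_{\Lambda_i}]\).
The product telescopes, and the edges between pieces have weight at most 1.

The sampler \(Q_{\beta,S}\) takes \(H=G\) and \(s=\ell=\lceil L^{1/3}\rceil\). It draws the pieces, joins them into \(\Gamma\), and draws the remaining contours from \(P_{G-\Gamma}\). It succeeds if the result is the contour family of a spin configuration whose \(\ell\)-large contours have exactly these pieces. It then returns that configuration or its negative, with equal probability. By Equations \eqref{eq:dual} and \eqref{eq:pieces}, every \(\sigma\) with skeleton \(S\) has
\begin{equation}\label{eq:gain}
Q_{\beta,S}(\sigma)\ge\frac{\mu_\beta(\sigma)}{4Y_S}.
\end{equation}
A piece is obtained from a random subgraph of \(H_i'\) with degree 1 at \(u_i,v_i\) and even degree elsewhere, which a transfer matrix handles in time \(2^{O(\ell)}\). Pfaffians handle \(P_{G-\Gamma}\) in polynomial time \cite{Pf}. So \(Q_{\beta,S}\) can be sampled and evaluated exactly.

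To combine the samplers, let \(Q(\sigma)\) be the sum of the probabilities that they give to \(\sigma\). Run each of them \(REP\) times and set
\begin{equation}\label{eq:est}
\hat g(x)=\frac1{REP}\sum_{\text{outputs }\sigma}\frac{\mathbf 1[X(\sigma)=x]}{Q(\sigma)} .
\end{equation}
Each \(\sigma\) appears \(REP\cdot Q(\sigma)\) times on average. With exact samplers and normalizations, \(\hat g\) is therefore unbiased at every macrostate and for every \(REP\).

The algorithm has three parameters, fixed by the proof below: an integer \(B=B(\eta)\), a bound \(n_0=\Ot(L^{2/3})\), and \(REP=\exp[\Ot(L^{2/3})]\). Its steps are:
\begin{enumerate}[noitemsep,nolistsep]
\item List the samplers \(\mu_{\beta,h}\) with \(\beta,h\in\mathbb Z/N\), \(|\beta|\le B\), \(|h|\le B^2\), and estimate their partition functions;
\item For each \(\beta>0\) of this grid and each skeleton \(S\) with at most \(n_0\) pieces, add \(Q_{\beta,S}\) to the list;
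\item Run every sampler \(REP\) times;
\item For each output \(\sigma\), compute \(E\), \(M\) and \(Q(\sigma)\), to which only the skeleton of \(\sigma\) and the canonical samplers contribute;
\item Return Equation \eqref{eq:est}.
\end{enumerate}
The total time is \(\exp[\Ot(L^{2/3})]\). After the first step, the runs can be shared among processors in any way, and the histograms are added once at the end. Unlike in FSS, no magnetization has to wait for another.

We now prove the accuracy of the method. The letters \(K\) and \(D\), with or without indices, denote quantities of order \(\Ot(L^{2/3})\) and \(\Ot(L^{4/3})\). An event is \textit{accessible} if its probability is at least \(e^{-K}\), and two quantities are \textit{close} if they differ by at most \(D\). The constants \(c,C>0\), and those implicit in a conclusion, depend only on \(\eta\) and on the constants in the hypotheses. In particular they are uniform in \(|\beta|\le B\) and \(|h|\le B^2\).

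\stmt{Covering property} There is a \(K\) such that, for each \(x\in\Delta_\eta\), all but a fraction \(\varepsilon^3\) of the configurations with \(X=x\) satisfy \(Q(\sigma)\ge e^{-K}/g(x)\).
\smallskip

This implies Theorem 1. Take \(REP=\lceil e^K\varepsilon^{-4}\rceil\), and suppose first that the samplers are exact. The contribution of the covered configurations to \(\hat g(x)\) has variance at most \(REP^{-1}\sum_\sigma1/Q(\sigma)\le\varepsilon^4g^2\). That of the others has mean at most \(\varepsilon^3g\). By the inequalities of Chebyshev and Markov, the relative error exceeds \(\varepsilon/2\) with probability \(O(\varepsilon^2)\), and there are \(O(N^2)\) macrostates. Finally, use Equation \eqref{eq:LY} with \(\zeta=\varepsilon/8\) and with \(\zeta'\) equal to \(\varepsilon^2\) divided by the number of calls.

From now on fix \(x=(e,m)\in\Delta_\eta\), with \(m\ge0\) by symmetry. If \(\{X=x\}\) is accessible under some \(\mu_{\beta,h}\), the covering property holds at \(x\). This is because \(\mu_{\beta,h}\) is constant on \(\{X=x\}\), and rounding the parameters to the grid changes it by a bounded factor. Our first lemma shows that coming close to \(x\) is enough. We write \(\chi\cdot\sigma=\sum_v\chi_v\sigma_v\), and \(\chi\sigma\) for the sitewise product.

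\stmt{Lemma 1} Let \(x'\in4\mathbb Z\times2\mathbb Z\).
(a) If the event that \(X\) is close to \(x'\) is accessible under \(\mu_{\beta,h}\), so is \(\{X=x'\}\).
(b) Let \(\Theta\) be a set of at most \(D\) sites, and let \(\chi\) be a sign pattern with no broken bond between sites outside \(\Theta\). Suppose that the marginal of \(\mu_\beta\) outside \(\Theta\) obeys
\begin{equation}\label{eq:flip}
\mu_\beta(\chi\xi)\ge Y\mu_\beta(\xi)\quad\text{for all }\xi .
\end{equation}
If the event that \((E,\chi\cdot\sigma)\) is close to \(x'\) is accessible under \(\mu_\beta\), then \(\mu_\beta(X=x')\ge Ye^{-K}\).

\stmt{Proof} In (a), put \(\Theta=\emptyset\), \(\chi=1\), \(Y=1\). Given the odd sublattice, the even spins are independent. By Hoeffding's inequality, \((E,\chi\cdot\sigma)\) is within \(D'\) of its conditional mean except with probability \(4e^{-cD'^2/N}\). Call a configuration \textit{rich} if at least \(cN\) even sites have neighbor sum 4 and at least \(cN\) have neighbor sum 2. Every local pattern has conditional probability bounded below, so \(\chi\sigma\) is rich except with probability \(e^{-cN}\). For large enough \(D'\), it is thus accessible that \(\chi\sigma\) is rich and that the conditional mean of \((E,\chi\cdot\sigma)\) is close to \(x'\).

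Take any configuration that agrees with such a \(\chi\sigma\) outside \(\Theta\). It is rich, with a smaller \(c\), and its conditional mean of \(X\) is close to \(x'\). In (b) this follows from spin reversal symmetry at each even site away from \(\Theta\). By Equation \eqref{eq:flip}, these configurations have probability at least \(Ye^{-K}\).

Fix their odd spins. With probability at least \(1/2\), the even spins with neighbor sums other than 4 and 2 contribute their mean to \(X\), up to \(O(L)\). Turning down a spin with neighbor sum 4 or 2 changes \(X\) by \((8,-2)\) or \((4,-2)\), and these vectors are a basis of \(4\mathbb Z\times2\mathbb Z\). So \(X=x'\) prescribes two independent binomial variables, at values within some \(D''\) of their means. By Stirling's formula this has probability at least \(cN^{-1}e^{-CD''^2/N}\). \done

Let \(\cP_w\) be the event that no nearest-neighbor path of color \(-\) spans \(w\) consecutive rows. We fix \(w=3k\), with \(k=2\lceil L^{2/3}\rceil\).

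\stmt{Lemma 2} If \(\beta<0\) or \(h\ge0\), then \(\mu_{\beta,h}(\cP_w)\ge p_0=\exp(-CL^{2/3}\ln L)\).

\stmt{Proof} Allow paths of color \(+\) to take diagonal steps. A \(k\times k\) square has either a \(+\) path from left to right or a \(-\) path from top to bottom. The first is at least as likely as the second. For \(\beta\ge0\) this follows from rotation symmetry and \(h\ge0\). For \(\beta<0\), a quarter turn about the center of the square exchanges the sublattices, and so the colors.

Hence some site \(u\) of the left side is joined to the right side with probability at least \(1/(2k)\). For each \(d<k\), it is then joined within the square to some fixed site \(d\) columns away with probability at least \(1/(2k^2)\). Reflection in that column preserves the law of the colors. By the FKG inequality, \(u\) is joined to \(u+(2d,0)\), within the same \(k\) rows, with probability at least \((2k^2)^{-2}\).

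A chain of \(O(L/k)\) such events gives a \(+\) loop around the torus, which no \(-\) path can cross. Apply FKG to these chains in \(\lfloor L/k\rfloor\) consecutive bands of \(k\) rows. Any \(w\) consecutive rows contain one of the bands. \done

\stmt{Lemma 3} Let \(\cA\) and \(\cB\) be accessible under \(\mu_{\beta,h}\).
(a) If \(\cA,\cB\subseteq\cP_w\), with \(M\le m\) on \(\cA\) and \(M\ge m\) on \(\cB\), then \(\cP_{10w}\cap\{M=m\}\) is accessible.
(b) Suppose that \(M=m\) on both, \(E\le e\) on \(\cA\), and \(E\ge e\) on \(\cB\). If \(\cA,\cB\subseteq\cP_{10w}\), or if \(\beta=0\), then \(\{X=x\}\) is accessible.

\stmt{Proof} Draw \(\sigma,\sigma'\) independently, and consider the sites where they disagree. Open each bond between two such sites of equal color with probability \(p=1-e^{-4|\beta|}\). Given \(\sigma+\sigma'\), the joint weight is a constant times a factor \(p\) or \(1-p\) for each open or closed bond between disagreeing sites. The colors enter only through the rule that open bonds join equal colors.

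Each open cluster has color \(-\) in one of the replicas. If \(\sigma\in\cA\) and \(\sigma'\in\cB\), it therefore occupies \(O(w)\) rows. At \(\beta=0\) it is a single site. List the clusters by the smallest row number that they meet, and list the sites of each cluster column by column. At most \(Cw\) open bonds leave any cyclic interval \(I\) of this list.

Close those bonds and exchange the replicas on \(I\), so that \(\sigma\) becomes \(\sigma^I\). The result obeys the rule, and its weight is at least \(e^{-Cw}\) times the old one. The old state can be recovered from the new one, the bonds just closed, and the ends of \(I\). So if \(I\) can always be chosen with \(\sigma^I\) in a set \(\mathcal T\), then
\begin{equation*}
\mu_{\beta,h}(\mathcal T)\ge N^{-Cw}\mu_{\beta,h}(\cA)\,\mu_{\beta,h}(\cB).
\end{equation*}

In (a), \(M\) changes by \(\pm2\) at each site of the list, so some initial segment \(I\) gives \(M=m\). Let it end in a cluster with smallest row \(y\). Then \(\sigma^I=\sigma'\) in rows \(1,\dots,y-1\), and \(\sigma^I=\sigma\) in rows \(y+w,\dots,L-w\). Any \(10w\) consecutive rows contain \(w\) consecutive rows of one of these zones. Hence \(\sigma^I\in\cP_{10w}\).

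In (b), the partial sums of the changes in \(M\) form a closed walk. By the mountain climbing lemma \cite{GPY}, two markers can go from a minimum to a maximum of this walk along its two sides, one step at a time and always at equal heights. The intervals between the markers lead from \(\sigma\) to \(\sigma'\), two sites at a time, with \(M=m\) throughout. One of them gives \(|E-e|\le16\), and Lemma 1(a) applies. \done

We can now choose the temperature. Call \(\beta\) \textit{one-phase} if \(\beta<0\) or \(\mu_\beta(\cP_w,M\le m)\ge p_0/2\), and \textit{two-phase} otherwise. In the second case Lemma 2 gives
\begin{equation}\label{eq:two}
\mu_\beta(M>m)\ge p_0/2 .
\end{equation}
Since \(m\le(1-\eta/2)N\), for large \(B\) the event \(M\le m\) has probability below \(e^{-N}\) at \(h=B^2\), and above \(1-e^{-N}\) at \(h=-B^2\). For one-phase \(\beta\), continuity then gives an \(h\), allowed in Lemma 2, with \(\mu_{\beta,h}(\cP_w,M\le m)=p_0/2\). At this \(h\), Lemma 3(a) shows that \(\cA_\beta=\cP_{10w}\cap\{M=m\}\) is accessible. For two-phase \(\beta\), put \(\cA_\beta=\{M=m\}\). In both cases \(\cA_\beta\) is accessible under \(\pi_\beta=\mu_{\beta,h}(\,\cdot\,|M=m)\), which does not depend on \(h\).

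Call \(\beta\) \textit{hot} if \(E\ge e\) on at least half of the weight of \(\cA_\beta\), and \textit{cold} otherwise. Magnetization \(m\) is realized by a strip, with \(E=-2N+O(L)\), and by placing all down spins on one sublattice, with \(E=2N-4m\). For large \(B\), both \(\pi_B(E\ge e)\) and \(\pi_{-B}(E\le e)\) are thus below \(e^{-N}\). So \(B\) is cold, \(-B\) is hot, and there are adjacent grid values of which one is hot and the other cold.

Their distributions \(\pi\) differ by a bounded factor. The part of the hot set with \(E\ge e\) and the part of the cold set with \(E<e\) are therefore accessible under both. If both values are one-phase, then either one of them is zero or they use the same colors. Lemma 3(b) then makes \(\{X=x\}\) accessible, and we are done. It remains to treat a two-phase grid value \(\beta\ge0\) such that
\begin{equation}\label{eq:both}
\{E\ge e\}\text{ and }\{E\le e\}\text{ are accessible under }\pi_\beta .
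\end{equation}

Here we use the zero-field solution \cite{exact}. Let \(\psi=\lim N^{-1}\ln Z\) and \(U=-N\psi'(\beta)\). Kaufman's formula puts \(Z\) between \(Z_1/2\) and \(Z_1+Z_2\). Each \(Z_i\) equals \((2\sinh2\beta)^{N/2}\prod_\theta2\cosh[L\gamma(\theta)/2]\) over \(L\) equally spaced angles in \((-\pi,\pi]\), where \(\cosh\gamma=\cosh2\beta\coth2\beta-\cos\theta\). Since \(\gamma\ge c|\theta|\) and \(\gamma'\) has uniformly bounded variation, \(\ln Z=N\psi+O(1)\). Moreover, \(Z\) is even in \(\beta\), and \(\psi''\) diverges only logarithmically. Thus, under \(\mu_\beta\),
\begin{equation}\label{eq:energy}
\ln\big\langle e^{\pm(E-U)/L^{2/3}}\big\rangle\le\Ot(L^{2/3}).
\end{equation}
By Markov's inequality, for each \(K\) there is a \(D\) such that \(|E-U|>D\) has probability at most \(e^{-K}\).

For \(\beta>\beta_c\), the surface tension and spontaneous magnetization are
\begin{equation*}
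\tau=2\beta+\ln\tanh\beta,\quad m^*=(1-\sinh^{-4}2\beta)^{1/8}\ge c\tau .
\end{equation*}
We set \(\tau=0\) for \(\beta\le\beta_c\). Dual correlations decay along an axis at exactly the rate \(\tau\), and in any planar box \(\langle uv\rangle_\Lambda\le e^{-\tau|u-v|}\) \cite{exact,PV}.

A \textit{link} is a pair of dual vertices in a box \(\Lambda\), and its weight is \(\langle uv\rangle_\Lambda\). A \textit{straight link} joins two vertices of a row or column at distance \(d\le2\ell\), in the box of radius \(3\ell\) around one of them. Its weight is at least
\begin{equation}\label{eq:straight}
c\,\ell^{-2}e^{-\tau d}.
\end{equation}
To see this, note that in a box of radius \(j\) the correlations between the center and the boundary sum to at least \(e^{-\tau j}\). Otherwise the Simon-Lieb inequality \cite{SL} would give a decay faster than \(\tau\). Take the largest term for \(j=\lfloor d/2\rfloor\), reflect it in its side of the box, and apply Griffiths' inequality, adding one edge if \(d\) is odd.

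The \textit{tube} \(\Theta\) of a family of links consists of the corners of all plaquettes in their boxes. The family \textit{carries} a sign pattern \(\chi\) if the following holds: whenever each pair is joined by a path in its box, there is a set of sites \(R\), equal to \(\{\chi=-1\}\) outside \(\Theta\), whose boundary bonds are all crossed by these paths. For instance, cut the contours of \(\chi\) into paths that lie in boxes. The resulting links carry \(\chi\), since changing a path within its box changes \(R\) only in that box.

\stmt{Lemma 4} If a family of links carries \(\chi\), then Equation \eqref{eq:flip} holds, with \(Y\) the product of their weights.

\stmt{Proof} Use the Edwards-Sokal coupling of spins and bonds \cite{Grimmett}. Let \(\mathcal D\) be the event that each pair is joined, in its box, by a dual path crossing only closed bonds. Given the spins outside \(\Theta\), the bonds meeting \(\Theta\) follow the wired random-cluster measure, conditioned on the decreasing event that opposite spins are not connected. By FKG, comparison of boundary conditions and planar duality, \(\mathcal D\) has conditional probability at least \(Y\). On \(\mathcal D\), choose \(R\) as a function of the bonds. Its boundary is closed, so reversing its spins preserves the joint weight. Outside \(\Theta\) this sends \(\xi\) to \(\chi\xi\). \done

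Suppose first that \(\tau\ell\le100\ln L\), which includes the critical point. Let \(\chi^y\) be \(-1\) on the first \(y\) rows and \(+1\) elsewhere. It is carried by \(O(L/\ell)\) straight links, with \(|\Theta|=O(L\ell)\) and \(Y\ge e^{-K}\). As \(y\) goes from 0 to \(L\), the sum \(\chi^y\cdot\sigma\) goes from \(M\) to \(-M\) in steps of at most \(2L\). By Equations \eqref{eq:two} and \eqref{eq:energy}, for some fixed \(y\) it is accessible that \((E,\chi^y\cdot\sigma)\) is close to \((U,m)\).

Lemmas 4 and 1 now make \(\{X=(e',m)\}\) accessible for every \(e'\in4\mathbb Z\) close to \(U\). In particular \(\{M=m\}\) is accessible. Equations \eqref{eq:both} and \eqref{eq:energy} then force \(e\) to be close to \(U\). We may take \(e'=e\), and this case is finished.

Suppose from now on that \(\tau\ell>100\ln L\). At least half of the pieces of a skeleton at scale \(s\) have ends at distance \(s\), so \(Y_S\le e^{-\tau sn/2}\). Summing Equation \eqref{eq:pieces} over \(\Gamma\) and \(S\) gives, for \(\tau s\ge90\ln L\) and \(s\le\ell\),
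\begin{equation}\label{eq:peierls}
P_H(\text{at least }n\text{ pieces at scale }s)\le e^{-\tau sn/3}.
\end{equation}
For \(n=1\) this is at most \(L^{-30}\). For a family without large contours, let \(f_v=\pm1\) according as an even or odd number of them surround \(v\).

\stmt{Lemma 5} Let \(s\) be as above, and let \(H\) contain the box of radius \(10s\) around a site \(v\). Condition \(P_H\) on having no \(s\)-large contour, and on all contours not contained in the box of radius \(8s\). Then the mean of \(f_v\), and the probability that a given bond at \(v\) is broken, are within \(L^{-10}\) of their values in the infinite \(+\) phase.

\stmt{Proof} The fixed contours have diameter below \(2s\). The others follow \(P_{H'}\), conditioned to have no large contour, where \(H'\) lies between the boxes of radii \(5s\) and \(8s\). By Equation \eqref{eq:peierls}, dropping this condition costs \(O(L^{-30})\). Now \(P_{H'}\) is the contour law of an Ising model with \(+\) boundary and some infinite couplings. By Griffiths' inequalities, its one-spin and two-spin means lie between those of the infinite \(+\) phase and those of a \(+\) box of radius \(4s\).

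Conditioning on the outermost \(+\) circuit in that box shows that these bounds differ by at most twice the probability, in the \(+\) phase, that no such circuit surrounds the bond. In that event a contour of some diameter \(d\ge s\) surrounds a site within distance 2 of \(v\). Cut it in two at points a distance \(d\) apart and argue as for Equation \eqref{eq:pieces}. The probability is at most \(\sum_{d\ge s}Cd^4e^{-\tau d}\le L^{-30}\). \done

\stmt{Lemma 6} Let \(\Gamma\) be a family of \(\ell\)-large contours with \(n=\Ot(L^{2/3})\) pieces, and draw \(\Phi\) from \(P_{G-\Gamma}\).
(a) For any signs \(a_v\) and any \(z\ge C(n\ell^2+1)\), the probability that \(\Phi\) has no \(\ell\)-large contour and \(\tau|\sum_va_v(f_v-m^*)|\ge z\) is at most
\begin{equation*}
\vartheta(z)=e^{-cz/\ell}+Ne^{-cz^2/(N\ln^2L)} .
\end{equation*}
(b) Equation \eqref{eq:energy} holds for \(E=2b-2N\), where \(b\) is the number of bonds crossed by \(\Gamma\cup\Phi\).

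\stmt{Proof} (a) Put \(r=\lceil100\ln L/\tau\rceil\le\ell\) and \(\delta=z/\tau\). Let \(\Gamma'\) be the \(r\)-large contours of \(\Phi\), with \(n'\) pieces at scale \(r\). Discard the sites within distance \(11r\) of \(\Gamma\), or of the bounding box of a contour of \(\Gamma'\). A contour of \(\Gamma'\) with \(j\) pieces has diameter at most \(\min(2\ell,Cjr)\), so at most \(C(n\ell^2+n'r\ell)\) sites are discarded. By Equation \eqref{eq:peierls}, this exceeds \(\delta/4\) with probability at most \(e^{-cz/\ell}\).

Otherwise the discarded sites contribute at most \(\delta/2\). Condition on \(\Gamma'\), and divide the remaining sites into \(O(r^2)\) classes, each with mutual distances at least \(20r\). By Lemma 5, the mean of \(f_v\) given the rest of its class is \(m^*+O(L^{-10})\). Azuma's inequality in each class bounds the probability of a total deviation \(\delta/2\) by \(Cr^2e^{-c\delta^2/(Nr^2)}\). Finally, \(\tau r\le C\ln L\).

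(b) If \(|\beta'-\beta|\le L^{-2/3}\), then \(\tau(\beta')\ell\ge90\ln L\). By Equation \eqref{eq:peierls} and Lemma 5 with \(s=\ell\), the mean of \(E\) at \(\beta'\) is \(U(\beta')+O(n\ell^2+1)\). Integrating over \(\beta'\) gives the claim. \done

Apply part (a) with \(\Gamma\) empty and \(z=L\ln^2L\), so that \(z/\tau=\Ot(L^{4/3})\). Under \(\mu_\beta\) there is no \(\ell\)-large contour with probability \(1-o(1)\), and then \(\sigma=f\) and \(\sigma=-f\) are equally likely. Thus, for any signs \(a_v\), with probability at least \(1/3\),
\begin{equation}\label{eq:pure}
\sigma\in\cP_w\ \text{ and }\ (E,a\cdot\sigma)\text{ is close to }\Big(U,m^*\sum_va_v\Big).
\end{equation}
As \(\beta\) is two-phase, the choice \(a=1\) shows that \(m\le m^*N+D_0\) for some \(D_0\).

Fix \(e'\in4\mathbb Z\) close to \(U\), and let \(\rho=\mu_\beta(X=(e',m))\). The next lemma bounds the cost of correcting a set of walls that encloses the wrong area.

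\stmt{Lemma 7} Let the contours of \(\chi\) all be \(\ell\)-large, with a skeleton \(S\) of \(n=\Ot(L^{2/3})\) pieces. Put \(z(\chi)=\tau|m-m^*\sum_v\chi_v|\). Then
\begin{equation*}
\rho\ge Y_S\exp\big[-C\min\big(\sqrt{z(\chi)},\tau L\big)-K\big].
\end{equation*}

\stmt{Proof} Replacing \((\chi,m)\) by \((-\chi,-m)\) if needed, assume \(m^*\sum\chi_v\le m\). The pieces and the edges between them give links that carry \(\chi\). Their tube \(\Theta\) has \(O(n\ell^2)\) sites, and the product of their weights is at least \(Y_Se^{-2Bn}\).

Cut the torus into rectangular cells with sides between \(\ell\) and \(2\ell\). Let \(\cW\) be the set of cells that meet \(\Theta\) or \(\{\chi=-1\}\). We list \(\cW\) so that, for every \(j\), the first \(j\) cells share \(O(\sqrt j)\) sides with the rest of \(\cW\). By the separator theorem \cite{sep}, any \(i\) cells can be halved by cutting \(O(\sqrt i)\) sides. Halve recursively, always listing first the half that shares fewer sides with the rest of \(\cW\). If the leading block of size \(i\) shares \(\alpha(i)\) sides, then \(\alpha(i/2)\le\alpha(i)/2+O(\sqrt i)\), so \(\alpha(i)=O(\sqrt i)\). The first \(j\) cells lie in a leading block of size \(O(j)\). Their other shared sides come from one halving at each smaller scale, and also total \(O(\sqrt j)\).

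Set \(\chi\) to \(+1\) on one cell after another, until \(m^*\sum\chi_v\ge m-D_0\). Call the result \(\chi'\), and let \(V\) be the union of the \(j\) cells used. Then \(m^*\sum\chi'_v\) is close to \(m\). All but \(O(n)\) cells of \(\cW\) were filled with \(-1\), so
\begin{equation*}
j\le\frac{z(\chi)}{\tau m^*\ell^2}+O(n+1),\qquad j\le\frac N{\ell^2}.
\end{equation*}
Add a straight link along each side between \(V\) and the rest of \(\cW\). By Equation \eqref{eq:straight}, each has weight at least \(e^{-3\tau\ell}\). Since \(m^*\ge c\tau\), their total cost in the exponent is
\begin{equation*}
C\tau\ell\sqrt j\le C\min\big(\sqrt{z(\chi)},\tau L\big)+K .
\end{equation*}
The tube grows by \(O(L\ell)\) sites.

The enlarged family carries \(\chi'\). Indeed, given the paths, let \(R\) be the set supplied by the old links. It lies in the union of \(\cW\). Deform \(V\) into \(V'\) by replacing each linked side with its path. A boundary bond of \(R\setminus V'\) either leaves \(R\), or joins two sites of \(R\) across the boundary of \(V'\). In both cases a path crosses it. Lemma 4, Lemma 1(b) and Equation \eqref{eq:pure} with \(a=\chi'\) complete the proof. \done

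The cost \(\sqrt z\) of this correction grows more slowly than the cost in Lemma 6 of absorbing the same mismatch in the bulk. We deduce that for each \(K_1\) there is a \(K_2\) such that
\begin{equation}\label{eq:main}
\mu_\beta\big(M=m\text{ and }[\,n>K_2\text{ or }Y_S>e^{K_2}\rho\,]\big)\le e^{-K_1}\rho ,
\end{equation}
where \(S\) is the skeleton of \(\sigma\) and \(n\) its number of pieces.

First, Lemma 7 with \(\chi=1\) gives \(\rho\ge e^{-C\tau L-K}\). By Equations \eqref{eq:dual} and \eqref{eq:peierls}, there is an \(n_1=\Ot(L^{2/3})\) with \(\mu_\beta(n>n_1)\le e^{-K_1}\rho/2\). Write each remaining configuration as \(\sigma=\chi f\), where the contours \(\Gamma\) of \(\chi\) are the large contours of \(\sigma\). For a given \(\chi\) with \(z=z(\chi)\ge C(n_1\ell^2+1)\), Equation \eqref{eq:pieces} and Lemmas 6 and 7 bound the probability of this \(\chi\) together with \(M=m\) by
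\begin{equation*}
2Y_S\,q_S(\Gamma)\,\vartheta(z)\le2\rho\,q_S(\Gamma)\,e^{C\sqrt z+K}\vartheta(z).
\end{equation*}
For any prescribed \(K'\), there is a \(z_1=\Ot(L^{4/3})\) such that \(e^{C\sqrt z+K}\vartheta(z)\le e^{-K'}\) for all \(z\ge z_1\). Also \(\sum_\Gamma q_S(\Gamma)\le1\), and there are \(\exp[\Ot(L^{2/3})]\) skeletons with \(n\le n_1\). For a suitable \(z_1\), the patterns with \(z\ge z_1\) thus contribute at most \(e^{-K_1}\rho/2\). All others have \(Y_S\le e^{C\sqrt{z_1}+K}\rho\), by Lemma 7. This proves Equation \eqref{eq:main}.

We use it twice. First let \(e'\) be the multiple of 4 nearest to \(U\), and note that \(\rho\le\mu_\beta(M=m)\). Sum Equation \eqref{eq:pieces} over the skeletons with \(n\le K_2\) and \(Y_S\le e^{K_2}\rho\), and apply Lemma 6(b). This gives a \(D\) with \(\pi_\beta(|E-U|>D)\le2e^{-K_1}\). Since \(K_1\) is arbitrary, Equation \eqref{eq:both} forces \(e\) to be close to \(U\).

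Now take \(e'=e\), \(e^{-K_1}=\varepsilon^3\) and \(n_0\ge K_2\). On \(\{X=x\}\) we have \(\mu_\beta(\sigma)=\rho/g(x)\). By Equations \eqref{eq:main} and \eqref{eq:gain}, all but a fraction \(\varepsilon^3\) of these configurations have
\begin{equation*}
Q(\sigma)\ge\frac{\mu_\beta(\sigma)}{4Y_S}\ge\frac{e^{-K_2}}{4g(x)} .
\end{equation*}
This completes the proof of the covering property and of Theorem 1.

The preprint \cite{LY} is needed only for \(\beta<0\), since Refs.~\cite{JS93,RW} handle \(\beta\ge0\) in polynomial time. Under \(\pi_0\) the energy is exponentially concentrated near \(-2m^2/N\). So if \(e\le-2m^2/N-\eta N\), the value \(\beta=0\) is hot and the proof uses only \(\beta\ge0\). For small \(\eta\), this part of the phase space contains the ferromagnetic critical point and the coexistence region down to any fixed positive temperature.

To compare efficiencies, we bound the cost of FSS from below. In each slice, FSS starts from a random configuration and exchanges an up spin with a down spin, with acceptance probability \(\min\{1,g(E_a)/g(E_b)\}\). It moves to the next slice only after it has scanned every energy \cite{FSS}. We take the start to be uniform and the proposals symmetric, and we grant the walk the exact values of \(g\).

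\stmt{Theorem 2} Let \(L\) be a large multiple of 4. In the slice \(M=N/2-2L\), the FSS walk reaches the lowest energy within \(t\) steps with probability at most \((t+1)e^{-cL/\ln L}\).

\stmt{Proof} There are \(L^2/4+L\) down spins. Let \(b\) be the number of broken bonds, and let \(a_1\) and \(a_2\) count the nonconstant rows and columns, so that \(b\ge2(a_1+a_2)\). If some column is constant, all constant rows have its sign, and then \(a_1>L/4\). Put \(j=\lfloor L/(100\ln L)^2\rfloor\). For \(b\le2L+2j\), either \(a_1>L/4\), or \(a_2=L\) and \(a_1\le j\). The same holds with rows and columns exchanged. Define
\begin{equation*}
\cS=\{b\le2L+2j,\ \min(a_1,a_2)\le j\}.
\end{equation*}
A move changes \(a_1\) and \(a_2\) by at most 2, and \(b\) by at most 8. So the walk can enter \(\cS\) only at a level \(b=2L+2i\) with \(j-3\le i\le j\).

A flat strip has \(b=2L\). Every configuration with \(b\le2L\) lies in \(\cS\), since \(a_1,a_2<L\) would leave at most \(a_1a_2\le L^2/4\) spins of one sign. Thus \(\cS\) contains the lowest level.

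A configuration of \(\cS\) with \(a_2=L\) has at most \(2j\) broken horizontal bonds, and at most \(2j+2\) broken bonds in its first column. These determine it up to sign, so \(|\cS|\le4(N+1)^{4j+2}\).

The entry levels are much larger. Take a rectangle of down spins with sides \(L/2\) and \(L/2+i\), and remove from one corner a Young diagram of \(\nu=(i-2)L/2\) sites. This gives the right \(M\) and \(b\). With \(d=\lfloor\sqrt\nu\rfloor\), choose any subset of \(\{1,\dots,d\}\) as row lengths, and complete the diagram with lengths in \([d+1,2d+1]\). These diagrams have at most \(2d+1<L/2\) rows and columns, so the level has at least \(2^d\ge2^{\sqrt{jL}/2}\) configurations.

Hence \(\cS\) makes up a fraction at most \(e^{-L/(500\ln L)}\) of each entry level. The same number bounds the stationary probability of the entry states, and the probability of starting in \(\cS\). The initial law is at most \(N+1\) times the stationary law, and so is the law at every later step. A union bound over the steps ends the proof. \done

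Starting from all spins up, FSS therefore needs \(\exp(cL/\ln L)\) steps, summed over all walkers, before it gives any entry with \(|M|<N/2-2L\). Table \ref{tab:cost} collects the results. The bottleneck used in this proof lies in the rim. Theorem 2 thus concerns FSS as specified, and does not cover a variant that skips the rim.

\begin{table}[t]
\centering
\caption{Time needed to obtain the JDoS on \(\Delta_\eta\), for small fixed \(\eta\).}
\begin{tabular}{l|l|l}
Method & Time & Source\\ \hline
Transfer matrix & exponential in \(L\) & Ref.~\cite{Creswick}\\
FSS & at least \(\exp(cL/\ln L)\) & Theorem 2\\
CSS & at most \(\exp[\Ot(L^{2/3})]\) & Theorem 1
\end{tabular}
\label{tab:cost}
\end{table}

The rim is not needed for thermodynamics at positive temperature. Fix \(\beta\) and \(\eta'>0\), and let \(|m|\le(1-\eta')N\). The proof above gives a bounded \(h\) with \(\mu_{\beta,h}(M=m)\ge e^{-CL}\). Except with probability \(e^{-cN}\), a sample of \(\mu_{\beta,h}\) has at least \(cN\) bonds of each of the types \(++\), \(+-\) and \(--\), which places it in \(\Delta_\eta\) for small \(\eta\). Summing \(\hat g(E,m)e^{-\beta E}\) over \(\Delta_\eta\) therefore gives \(\beta F(T,m)\) with absolute error \(O(\varepsilon)\), for all these \(m\) at once.

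In summary, Contour Scan Sampling estimates the JDoS of the two-dimensional Ising model with a proven relative error, and lowers the exponent of the cost from \(L\) to \(L^{2/3}\), up to logarithms. The result is asymptotic. We have run no simulations and claim no speedup at small sizes. The error bound does not cover the rim of the phase space, higher spins or three dimensions, and these cases remain open.

\end{document}
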